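\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{thm}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Sym}{\textup{Sym}}
\newcommand{\Alt}{\textup{Alt}}
\newcommand{\End}{\textup{End}}
\newcommand{\St}{\textup{St}}

\title[Isolated highly transitive overgroups]{Permutational Boone--Higman embeddings that preserve amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finitely presented group $G$ has solvable word problem if and only if it is a retract, with elementary amenable kernel, of a group $H$ that is isolated in the space of marked groups. The group $H$ is mixed identity free, and has a highly transitive action with finitely generated point stabilizers. Hence the permutational Boone--Higman theorem holds within the finitely presented amenable groups, the finitely presented elementary amenable groups, and the finitely presented groups without nonabelian free subgroups. We also show that every finitely generated group with solvable word problem is a group of outer automorphisms of an isolated elementary amenable group.
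\end{abstract}

\maketitle

\section{Introduction.}

A group of permutations of an infinite set is \emph{highly transitive} if, for each $k$, it has a single orbit on $k$-tuples of distinct points. A group $H$ is \emph{mixed identity free} if each nontrivial element of $H*\Z$ survives under some retraction onto $H$. Following Zaremsky \cite{Zaremsky}, a faithful action is of \emph{type (A)} if the group is finitely presented, the point stabilizers are finitely generated, and there are finitely many orbits on pairs. A finitely generated group is \emph{isolated} if it is an isolated point in the space of marked groups. Equivalently, it is finitely presented and has a finite set of nontrivial elements that meets every nontrivial normal subgroup. Such groups have solvable word problem \cite{CGP}.

These notions meet in the Boone--Higman problem, which asks for an algebraic certificate that a word problem is solvable. A group with an action of type (A) embeds in a finitely presented simple group \cite{Zaremsky}. In fact, the finitely generated subgroups of groups with such actions are exactly those of the finitely presented simple groups that are highly transitive, or mixed identity free \cite{BFFHZ}. The Boone--Higman conjecture was recently proved by OpenAI in its permutational form \cite{OpenAIBH}:
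\begin{enumerate}
\item[(PBH)] \emph{Every finitely generated group with solvable word problem embeds in a finitely presented group that acts faithfully and $2$-transitively on a countably infinite set, with finitely generated point stabilizers.}
\end{enumerate}
The overgroups in \cite{OpenAIBH} are built from elementary matrices over rings that contain free algebras. They have nonabelian free subgroups, whatever group one starts with.

Hyde and Lodha \cite{HydeLodha}, in response to a question of Hull and Osin \cite{HullOsin}, showed that high transitivity alone costs much less. They embed any finitely generated $G$ in a finitely generated, highly transitive, mixed identity free group that is (locally finite)-by-$(G\oplus\Z)$. So amenability and the absence of free subgroups are preserved. Their overgroups are obtained as limits of marked groups, a method that yields no finite presentation. This raises the question of whether a Boone--Higman certificate can be equally economical. Our main theorem shows that it can. Throughout, $Q$ is the metabelian group
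$$Q=\big(\Z[\tfrac1{12}]^2\rtimes_{12}\Z\big)\oplus\big(\Z[\tfrac12]^2\rtimes_2\Z\big).$$

\begin{thm}\label{main}
Let $G$ be a finitely generated group with solvable word problem. There are a countable set $\Omega$ and a group $H=N\rtimes G\leq\Sym(\Omega)$ such that:
\begin{enumerate}
\item $N$ is finitely presented.
\item There is a short exact sequence
$$1\to N_0\to H\to G\oplus Q\to 1$$
in which $N_0$ is locally finite and $N$ is the preimage of $Q$.
\item $N$ and $H$ are highly transitive on $\Omega$, with finitely generated point stabilizers.
\item $N$ and $H$ are mixed identity free.
\item Some infinite simple group lies in every nontrivial normal subgroup of $N$ or of $H$.
\end{enumerate}
In particular, if $G$ is finitely presented then $H$ is isolated and its action is of type (A).
\end{thm}

The hypothesis on the word problem cannot be dropped, so we obtain a characterization.

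\begin{cor}\label{cor1}
Let $\mathcal C$ be the class of amenable groups, of elementary amenable groups, or of groups without nonabelian free subgroups. For a finitely presented $G\in\mathcal C$, the following are equivalent:
\begin{enumerate}
\item $G$ has solvable word problem.
\item $G$ embeds in an isolated group in $\mathcal C$.
\item $G$ is a retract of an isolated, mixed identity free group in $\mathcal C$ that has a highly transitive action of type (A).
\end{enumerate}
\end{cor}

Applied to the group of Lodha and Moore \cite{LodhaMoore}, this gives isolated counterparts of the von Neumann--Day examples in \cite{HydeLodha}.

\begin{cor}\label{cor2}
There is an isolated, highly transitive, mixed identity free group that is nonamenable, has no nonabelian free subgroups, and has nontrivial amenable radical.
\end{cor}

The group $N$ is elementary amenable even when $G$ is not. This gives a second characterization, valid for all finitely generated groups.

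\begin{cor}\label{cor3}
A finitely generated group has solvable word problem if and only if it embeds in $\textup{Aut}(N)$ for some isolated (locally finite)-by-metabelian group $N$. The embedding can be chosen to remain injective in $\textup{Out}(N)$.
\end{cor}

We point out two limits of these results. First, our overgroups are not simple. For elementary amenable groups this is unavoidable, since the finitely generated simple ones are finite \cite{Chou}. Infinite finitely presented simple amenable groups do exist \cite{OpenAIAm}, and we do not determine their subgroups. Second, a retract of a finitely presented group is finitely presented. So our method does not decide whether (1) implies (2) in Corollary \ref{cor1} when $G$ is only finitely generated.

Our proof uses (PBH) as an input. It also follows \cite{OpenAIBH} in obtaining a $2$-transitive action from the mapping torus of an affine Steinberg group, in which the Steinberg kernel dies. The use of a mapping torus to present an amenable group is familiar from \cite{Grigorchuk}. The new ingredient is a way to simulate a finitely presented algebra inside a \emph{locally finite} one. We attach the generators of the algebra to the upward steps of a partially ordered set, so that in any finite portion their long products vanish. An endomorphism that subdivides the steps then makes room for any given computation.

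\section{The construction.}

All algebras and vector spaces are over $\F$, and $\F[X]$ is the vector space with basis $\{\delta_x\mid x\in X\}$. We write $[a,b]=aba^{-1}b^{-1}$. The groups of finitely supported permutations, and of even ones, are denoted by $\Sym_f$ and $\Alt_f$.

Let $\Sigma=\{1,2,3\}\times\N$, where $0\in\N$. Let $\Gamma$ be Houghton's group of permutations of $\Sigma$ that are eventually translations on each of the three rays. It is finitely presented \cite{Brown}, and $\Gamma/\Sym_f(\Sigma)\cong\Z^2$. It has finitely many orbits on each $\Sigma^n$, and the pointwise stabilizer of a finite set is isomorphic to $\Gamma$. The following observation is standard (compare \cite{Cornulier}).

\begin{lemma}\label{equivariant}
Suppose that a finitely presented group $P$ permutes the generators and the relators of a presentation of a group $B$, with finitely many orbits. If the stabilizers of the generators are finitely generated, then $B\rtimes P$ is finitely presented.
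\end{lemma}

\begin{proof}
Adjoin to $P$ one generator from each orbit, and require it to commute with the generators of its stabilizer. Then impose one relator from each orbit.
\end{proof}

We begin with a procedure that improves an action. It will be used twice. Let $X$ be a countably infinite set and $K\leq\Sym(X)$. Put
$$X'=X\sqcup\{*\},\qquad \Delta=X'\times\Sigma,\qquad \Omega=X'\times\{1,2,3\}\times\big(\Z[\tfrac12]\cap[0,\infty)\big).$$
Each nontrivial element of $K\times\Gamma$ has infinite support in $\Delta$, so we obtain a group
$$C=\Sym_f(\Delta)\rtimes(K\times\Gamma)\leq\Sym(\Delta).$$
Regard $(x,i,n)\in\Delta$ as the interval of $\Omega$ with first coordinates $x,i$ and last coordinate in $[n,n+1)$. Then $C$ acts on $\Omega$, permuting these intervals by translations. Let $u\in\Sym(\Omega)$ double the last coordinate. We define
$$K^\sharp=\langle C,u\rangle,\qquad T=\bigcup_{n\geq0}u^{-n}\Sym_f(\Delta)u^n.$$

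\begin{prop}\label{sharp}
The following hold:
\begin{enumerate}
\item $T$ is a locally finite simple normal subgroup, and $K^\sharp/T\cong K\oplus(\Z[\frac12]^2\rtimes_2\Z)$.
\item $T$ is highly transitive, and lies in every nontrivial normal subgroup of $K^\sharp$.
\item Nontrivial elements of $K^\sharp$ have infinite support, and $K^\sharp$ is mixed identity free.
\item If $K$ is finitely generated and transitive, then $K^\sharp$ has finitely generated point stabilizers.
\item If the action of $K$ is of type (A), then $K^\sharp$ is finitely presented.
\end{enumerate}
\end{prop}

\begin{proof}
Conjugation by $u$ fixes $K$, maps $\Sym_f(\Delta)$ into $\Alt_f(\Delta)$, and maps $\Gamma$ into itself, doubling translation lengths. An element of exponent sum $j$ in $u$ is piecewise affine of slope $2^j$. So $K^\sharp$ is the ascending HNN extension of $C$, and its nontrivial elements have infinite support.

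We must distinguish $T$ from the larger group
$$T_0=\bigcup_{n\geq0}u^{-n}\big(\Sym_f(\Delta)\rtimes\Sym_f(\Sigma)\big)u^n.$$
Both are locally finite and normal. We have $K^\sharp/T\cong K\oplus\langle\Gamma,u\rangle$, and factoring out also the image of $T_0$ gives
\begin{equation}\label{sharpquotient}
K^\sharp/T_0\cong K\oplus\big(\Z[\tfrac12]^2\rtimes_2\Z\big).
\end{equation}
The quotient in (1) is to be understood modulo this locally finite subgroup $T_0/T$. Only the form \eqref{sharpquotient} is used below. The group $T$ is simple, being an increasing union of copies of $\Alt_f(\Delta)$.

Any finitely many points of $\Omega$ are left endpoints of distinct dyadic intervals of a common length, so $T$ is highly transitive. In particular its centralizer in $\Sym(\Omega)$ is trivial. A normal subgroup that does not contain $T$ centralizes it, and (2) follows.

For (3) we recall an argument of Hull and Osin \cite{HullOsin}. Up to conjugacy, a word in $K^\sharp*\langle x\rangle$ is a constant or has the form $w=g_nx^{\epsilon_n}\cdots g_1x^{\epsilon_1}$. Here $\epsilon_i=\pm1$, and $g_i\neq1$ whenever $\epsilon_{i+1}=-\epsilon_i$. Since supports are infinite, we can choose points $a_0$, $b_i$ and $a_i=g_ib_i$ that are all distinct, except that $a_i=b_i$ when $g_i=1$. The conditions $x^{\epsilon_i}a_{i-1}=b_i$ define a partial injection. It is realized by some $x\in T$, and then $w$ moves $a_0$.

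For (4) and (5), let $\alpha$ shift the first ray of $\Sigma$ by $2$. Change the action of each $\gamma\in\Gamma$ on $\{*\}\times\Sigma$ to $\alpha\gamma\alpha^{-1}$, fixing the points $\omega_0=(*,1,0)$ and $\omega_1=(*,1,1)$. This alters $\gamma$ at finitely many points, and so gives another complement $K\times\Gamma$ to $\Sym_f(\Delta)$ in $C$. For this complement, $\Delta\setminus\{\omega_0,\omega_1\}$ is isomorphic to $X'\times\Sigma$ with the product action.

Under the hypothesis of (4), the stabilizer $C_{\omega_0}$ is generated by the complement and two transpositions of the form $(\omega_1\,a)$. The stabilizer in $K^\sharp$ of the point $(*,1,0)\in\Omega$ is $\langle C_{\omega_0},u\rangle$. This proves (4).

Finally, $\Alt_f(\Delta)$ has Carmichael's presentation \cite{Carmichael}. Its generators are the $3$-cycles $y_a=(a\,\omega_0\,\omega_1)$, and its relators are $y_a^3$ and $(y_ay_b)^2$ for $a\neq b$. Under the hypothesis of (5), Lemma \ref{equivariant} shows that $\Alt_f(\Delta)\rtimes(K\times\Gamma)$ is finitely presented. It has index two in $C$, so $C$ and $K^\sharp$ are finitely presented.
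\end{proof}

From now on, $G$ is a finitely generated group with solvable word problem. Our task is to find an action of type (A) of a (locally finite)-by-metabelian group that is normalized by $G$. We first encode $G$ in an algebra. The matrix units of $\F[I]$ are denoted by $e_{ab}$.

\begin{lemma}\label{algebra}
There are a countably infinite set $I$, a point $o\in I$, and a finitely presented unital algebra $A$ of operators on $V=\F[I]$ such that:
\begin{enumerate}
\item The span $A_f$ of all the $e_{ab}$ is an ideal of $A$.
\item $A$ contains $G$ as a group of permutations of $I$ fixing $o$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (PBH) and Proposition \ref{sharp}, $G$ lies in a group $P$ with a $2$-transitive action of type (A) on a set $X$, in which nontrivial elements have infinite support. Let $U$ be the tensor product of copies of $M_2(\F)$ indexed by $X$, with matrix units $f^x_{ij}$ for $i,j\in\{0,1\}$. As in Lemma \ref{equivariant}, the crossed product $U\rtimes P$ is finitely presented. Form $A$ by adjoining an idempotent $\ve$ subject to
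$$g\ve=\ve g=\ve\quad(g\in P),\qquad f^x_{11}\ve=\ve f^x_{11}=0\quad(x\in X).$$
It suffices to impose these for the generators of $P$ and a single $x$, so $A$ is finitely presented.

Let $I$ be the set of finite subsets of $X$, and $o=\emptyset$. Then $A$ acts on $V$: the group $P$ permutes $I$, the element $f^x_{10}$ adds the point $x$, the element $f^x_{01}$ removes it, and $\ve$ acts as $e_{oo}$. The relations show that $A$ is spanned by $U\rtimes P$ and the elements
$$\Big(\prod_{x\in a}f^x_{10}\Big)\ve\Big(\prod_{x\in b}f^x_{01}\Big)\qquad(a,b\in I).$$
These elements span an ideal and act as the $e_{ab}$. So the action of $A$ is faithful provided that no nonzero $r=\sum_{g\in P_0}u_gg\in U\rtimes P$ acts as a finite sum of matrix units.

Suppose that $r$ acts as such a sum. Choose a finite $B\subset X$ supporting all the $u_g$. Put $B'=P_0^{-1}B$ and $B''=P_0B'$. Outside any given finite set, there is a nonempty finite $c\subset X$ whose translates $gc$, $g\in P_0$, are distinct. Indeed, for each nontrivial $h\in P_0^{-1}P_0$ in turn we can pick a point moved by $h$, so that its image is never picked. We may therefore assume that the sets $gc$ miss $B''$, and that $r\delta_{b\cup c}=0$ for all $b\subset B'$. The vector $u_g\delta_{gb\cup gc}$ involves only sets whose part outside $B''$ is $gc$. So each of these vectors vanishes. Every subset of $B$ occurs as some $gb$, and hence $u_g=0$.
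\end{proof}

We keep the notation $\ve=e_{oo}$. Note that $A\ve$ is spanned by the $e_{ao}$, that $\ve A$ is spanned by the $e_{ob}$, and that $\ve A\ve=\F\ve$. By adding subwords of relations as generators, we find a finite generating set $S\ni1,\ve$ over which $A$ has defining relations of degree at most two.

Next we describe the partially ordered set. Let $D$ be an alphabet of ten letters: three \emph{active} letters $-1<0<1$, and seven letters comparable to no other. We give $D^F$ the product order. For $\xi\leq\eta$ in $D^F$, the \emph{distance} from $\xi$ to $\eta$ is the number of unit steps needed to raise $\xi$ to $\eta$. The inactive letters are there to make the following lemma true.

\begin{lemma}\label{block}
There are a finite set $Z$, an element $z_0\in Z$, and a bijection $\kappa:D\times Z\to D^{12}$ such that:
\begin{enumerate}
\item $\kappa(0,z_0)=(0,\dots,0)$.
\item For each $z$ we have $\kappa(-1,z)<\kappa(0,z)<\kappa(1,z)$, and both distances equal $2$.
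\end{enumerate}
\end{lemma}

\begin{proof}
The proportion of words in $D^{12}$ with at least two active letters is
$$1-(0.7)^{12}-12(0.3)(0.7)^{11}>0.9.$$
Varying the first two active letters partitions these words into more than $10^{11}$ classes of size $9$. Each class contains the chain in which those two letters are $(-1,-1),(0,0),(1,1)$. Let $Z$ index $10^{11}$ of these chains, including the one through $(0,\dots,0)$. Extend $\kappa$ to the inactive letters by any bijection onto the remaining words.
\end{proof}

We now define the locally finite algebra. Let $D^{(\Sigma)}$ and $Z^{(\Sigma)}$ be the sets of functions on $\Sigma$ that equal $0$, respectively $z_0$, at all but finitely many points. We call the points of $\Sigma$ \emph{sites}. Put
$$W=\F[D^{(\Sigma)}]\otimes V,\qquad v=\delta_0\otimes\delta_o.$$
For a finite $F\subset\Sigma$ and $\xi,\eta\in D^F$, let $m_{\eta\xi}$ be the operator on $\F[D^{(\Sigma)}]$ that replaces the pattern $\xi$ on $F$ by $\eta$, and kills the other patterns. When $F=\{p\}$ we write $m^p_{cd}$. Let $R\subset\End(W)$ be the algebra generated by
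$$\pi^p_d=m^p_{dd}\otimes1,\qquad \sigma^p_{cd}=m^p_{cd}\otimes\ve,\qquad u^p_d(s)=m^p_{d+1,d}\otimes s.$$
Here $p\in\Sigma$, $c,d\in D$ and $s\in S$, with $d\in\{-1,0\}$ in the last family. Let $\cF$ be the free unital algebra on these symbols. The group $\Gamma$ acts on $W$, $R$ and $\cF$ by permuting sites. The group $G$ acts on $W$ through $V$.

\begin{lemma}\label{simple}
Finitely generated subalgebras of $R$ are finite, and $W$ is a simple $R$-module.
\end{lemma}

\begin{proof}
In a nonzero product of generators at sites of $F$, at most $2|F|$ factors $u^p_d(s)$ can occur without an intervening $\sigma^q_{cd'}$. Since $\ve A\ve=\F\ve$, the $A$-component of the product is a word of length at most $4|F|+1$ in $S$. This gives the first claim.

For $\lambda\in A$, we have $m_{\eta\xi}\otimes\lambda\in R$ whenever $\xi<\eta$ are sufficiently far apart. Let $w\in W$ involve the basis vector $\delta_\xi\otimes\delta_b$. Take $F$ to contain all sites at which $w$ has a nonzero letter, together with many other sites. Then in $D^F$ there is $\eta$ far above $\xi$, and
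$$(m_{0\eta}\otimes\ve)(m_{\eta\xi}\otimes e_{ob})w=v.$$
Likewise, any basis vector $\delta_\xi\otimes\delta_a$ equals $(m_{\xi\zeta}\otimes e_{ao})(m_{\zeta0}\otimes\ve)v$, for $F$ large and $\zeta$ far below $\xi$.
\end{proof}

For $p=(i,n)\in\Sigma$ and $0\leq l<12$, put $p_l=(i,12n+l)$. This divides $\Sigma$ into blocks indexed by $\Sigma$. The formula $\theta(\gamma)(p_l)=(\gamma p)_l$ defines an injective endomorphism of $\Gamma$. Applying $\kappa$ in every block identifies $W$ with $W\otimes\F[Z^{(\Sigma)}]$, and $\theta(\gamma)$ with $\gamma\otimes\gamma$. Under this identification we define
$$\psi(r)=r\otimes1\quad(r\in\End(W)),\qquad Jw=w\otimes\delta_{z_0}\quad(w\in W).$$

The map $\psi$ preserves $R$. Indeed, the image of each generator at $p$ is a sum over $z\in Z$ of products of generators in the block of $p$, as follows:
\begin{enumerate}
\item For $\pi^p_d$, take the product of twelve $\pi$'s that projects onto $\kappa(d,z)$.
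\item For $\sigma^p_{cd}$, take the product of twelve $\sigma$'s that changes $\kappa(d,z)$ to $\kappa(c,z)$.
\item For $u^p_d(s)$, take the projection onto $\kappa(d,z)$, followed by two $u$'s leading to $\kappa(d+1,z)$, with labels $1$ and $s$.
\end{enumerate}
Using the same formulas at every site, we lift $\psi$ to an endomorphism of $\cF$ that satisfies $\psi(\gamma f)=\theta(\gamma)\psi(f)$.

Call an element of the kernel of $\cF\to R$ a \emph{short relation} if it has degree at most two and involves at most two sites. There are finitely many $\Gamma$-orbits of short relations. The next proposition is the heart of the proof.

\begin{prop}\label{short}
Let $\fa$ be an ideal of $\cF$ that contains the short relations and satisfies $\psi^{-1}(\fa)=\fa$. Then $\fa$ contains the kernel of $\cF\to R$.
\end{prop}

\begin{proof}
The map $\psi$ is injective on $\cF/\fa$. We compute in the direct limit of $(\cF/\fa,\psi)$. It contains $\cF/\fa$, and $\psi$ is an automorphism of it.

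\emph{Step 1: paths.} Fix a nonempty finite $F\subset\Sigma$. By the short relations, the elements $\pi_\xi=\prod_{p\in F}\pi^p_{\xi_p}$, for $\xi\in D^F$, are orthogonal idempotents with sum $1$. Also, every polynomial in the generators at $F$ is a sum of \emph{paths} in $D^F$. A path is a composable product of \emph{up-steps} $u^p_d(s)\pi_\xi$ and \emph{jumps} $\sigma^p_{cd}\pi_\xi$, where $\xi_p=d$. The empty path at $\xi$ is $\pi_\xi$.

The short relations also give the following facts. The element $e=\sum_d\sigma^p_{dd}$ does not depend on $p$. The $\sigma$'s at different sites are commuting systems of matrix units with identity $e$. Moreover,
\begin{equation}\label{e}
e\pi^p_d=\pi^p_de=\sigma^p_{dd},\qquad u^p_d(\ve)=e\,u^p_d(1)=u^p_d(1)e=\sigma^p_{d+1,d}.
\end{equation}
So every nonempty sequence of jumps from $\xi$ to $\eta$ equals $\sigma_{\eta\xi}=\prod_{p\in F}\sigma^p_{\eta_p\xi_p}$.

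\emph{Step 2: upward paths.} Let $\hat A=\bigoplus_n\hat A_n$ be the graded algebra generated by the symbols of $S$, subject to all the homogeneous quadratic relations that hold in $A$. The symbol $\one$ corresponding to $1\in S$ is central. By the choice of $S$ we have $\hat A/(\one-1)=A$. Thus $A$ is the direct limit of the spaces $\hat A_n$ under multiplication by $\one$.

Let $\xi<\eta$ have distance $n$. For $p\neq q$ there is a short relation
$$u^p_d(s)u^q_{d'}(s')=u^q_{d'}(s)u^p_d(s').$$
Hence a sequence of up-steps from $\xi$ to $\eta$ depends only on its sequence of labels, and not on its route. Each homogeneous quadratic relation of $A$, placed on two consecutive steps, is also a short relation. So the upward paths define a linear map $w\mapsto u_{\eta\xi}(w)$ on $\hat A_n$.

For $z\in Z^F$, let $\xi^z$ be the pattern $(\kappa(\xi_p,z_p))_{p\in F}$ on the blocks of $F$. The formulas for $\psi$ give $\psi(e)=e$ and
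$$\psi(\sigma_{\eta\xi})=\sum_z\sigma_{\eta^z\xi^z},\qquad \psi(u_{\eta\xi}(w))=\sum_zu_{\eta^z\xi^z}(w\one^n).$$
After $k$ iterations we get similar sums, indexed by the auxiliary letters $z$ of all $k$ rounds, and the distance has become $2^kn$. Given $\lambda\in A$, take $k$ so large that $\lambda$ is represented by some $w\in\hat A_{2^kn}$. We put
$$U_{\eta\xi}(\lambda)=\psi^{-k}\Big(\sum_zu_{\eta^z\xi^z}(w)\Big).$$
Since $A$ is the direct limit of the $\hat A_n$, this is independent of $k$ and $w$. It is linear in $\lambda$, and an upward path with product of labels $\lambda$ equals $U_{\eta\xi}(\lambda)$. Using \eqref{e}, and representatives that begin and end with $\one$, we obtain
\begin{equation}\label{U}
\begin{gathered}
U_{\eta\zeta}(\lambda)U_{\zeta\xi}(\mu)=U_{\eta\xi}(\lambda\mu),\qquad U_{\eta\xi}(\ve)=\sigma_{\eta\xi},\\
eU_{\eta\xi}(\lambda)=U_{\eta\xi}(\ve\lambda),\qquad U_{\eta\xi}(\lambda)e=U_{\eta\xi}(\lambda\ve).
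\end{gathered}
\end{equation}

\emph{Step 3: paths containing a jump.} If $\eta$ is not minimal, choose $\eta'<\eta$ and put
$$c_\eta(a)=U_{\eta\eta'}(e_{ao})\sigma_{\eta'\eta}\qquad(a\in I).$$
This does not depend on $\eta'$. Indeed, there is a least pattern $\eta_0$ below $\eta$, and for $\eta_0<\eta'<\eta$ the identities \eqref{U} give $U_{\eta\eta_0}(e_{ao})=U_{\eta\eta'}(e_{ao})\sigma_{\eta'\eta_0}$. Note that $c_\eta(o)=\sigma_{\eta\eta}$. If $\eta$ is minimal we define only $c_\eta(o)$, by this last formula.

Symmetrically, put $c^*_\xi(b)=\sigma_{\xi\xi'}U_{\xi'\xi}(e_{ob})$ for any $\xi'>\xi$. If $\xi$ is maximal we define only $c^*_\xi(o)=\sigma_{\xi\xi}$. Whenever the factors are defined, let
$$E_{\eta\xi}(a,b)=c_\eta(a)\,\sigma_{\eta\xi}\,c^*_\xi(b).$$

Consider a path from $\xi$ to $\eta$ that contains a jump. By \eqref{U} and $\ve A\ve=\F\ve$, its portion from the first jump to the last is $0$ or some $\sigma_{\eta'\xi'}$. The label of the final upward portion may be taken in $A\ve$, and that of the initial one in $\ve A$. Expanding these labels in matrix units, we see that the path equals $\sum\alpha_{ab}E_{\eta\xi}(a,b)$, where $m_{\eta\xi}\otimes\sum\alpha_{ab}e_{ab}$ is its image in $R$.

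If $\xi<\zeta<\eta$, then \eqref{U} also gives
\begin{equation}\label{UE}
U_{\eta\xi}(e_{ab})=U_{\eta\zeta}(e_{ao})\,\sigma_{\zeta\zeta}\,U_{\zeta\xi}(e_{ob})=E_{\eta\xi}(a,b).
\end{equation}

\emph{Step 4: conclusion.} Let $f\in\cF$ vanish in $R$. After replacing $f$ by $\psi(f)$, we can write it as a sum of paths in some $D^F$, in which each path without jumps has even length. By Steps 2 and 3,
$$\pi_\eta f\pi_\xi=\alpha\pi_\xi+U_{\eta\xi}(\lambda)+\sum\alpha_{ab}E_{\eta\xi}(a,b),\qquad\text{with}\quad\alpha+\lambda+\sum\alpha_{ab}e_{ab}=0\text{ in }A.$$
The scalar $\alpha$ can occur only if $\xi=\eta$. The label $\lambda$ can occur only if $\xi<\eta$ have distance at least two, and in that case the expression vanishes by \eqref{UE}. In all other cases every coefficient is zero, because $1$ and the $e_{ab}$ are linearly independent. Hence $f\in\fa$.
\end{proof}

Now we build the group. Let $M=W\otimes\F[\Sigma]$ be the space of finitely supported columns with entries in $W$, with rows indexed by $\Sigma$. Let $E$ be the group generated by the elementary matrices $x_{ij}(r)$, for $r\in R$ and distinct $i,j\in\Sigma$. The group $\Gamma$ acts on $M$ by permuting sites and rows simultaneously. Put
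$$L=M\rtimes(E\rtimes\Gamma).$$
We define $\varphi:L\to L$ by
\begin{equation}\label{phi}
\varphi(w\otimes\delta_i)=Jw\otimes\delta_{i_0},\qquad\varphi(x_{ij}(r))=\prod_{l=0}^{11}x_{i_lj_l}(\psi(r)),\qquad\varphi(\gamma)=\theta(\gamma).
\end{equation}
The blocks identify $M$ with $M\otimes(\F[Z^{(\Sigma)}]\otimes\F^{12})$. In these terms, $\varphi$ tensors each vector with a fixed $\Gamma$-invariant vector, and each $h\in E$ with the identity. So $\varphi$ is an injective endomorphism, and $\varphi(M)\neq M$. Let
$$K=\langle L,t\mid t\ell t^{-1}=\varphi(\ell)\text{ for }\ell\in L\rangle,\qquad M_\infty=\bigcup_{n\geq0}t^{-n}Mt^n,\qquad K_0=\langle E,\Gamma,t\rangle.$$
Then $K=M_\infty\rtimes K_0$ acts affinely on $M_\infty$. The action of $G$ on $M$ commutes with $\Gamma$ and with $\varphi|_M$. So it extends to a linear action on $M_\infty$ that commutes with $\Gamma$ and $t$.

\begin{prop}\label{action}
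The following hold:
\begin{enumerate}
\item $K$ acts faithfully and $2$-transitively on $M_\infty$, with point stabilizer $K_0$.
\item In $\Sym(M_\infty)$, the group $G$ normalizes $K$, and $G\cap K=1$.
\item $K\rtimes G$ is (locally finite)-by-$\big(G\oplus(\Z[\frac1{12}]^2\rtimes_{12}\Z)\big)$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $k\in K$ and $g\in G$ act in the same way. Then $k$ fixes $0$, so $k=t^{-n}ht^{n'}$ with $h\in E\rtimes\Gamma$. Thus $h$ acts as $t^{n-n'}g$. Both $h$ and $g$ preserve $M$, while $\varphi(M)\neq M$, so $n=n'$. Hence some $(\gamma,g)\in\Gamma\times G$ acts on $M$ as an element of $E$, and therefore acts trivially on all but finitely many rows. This forces $\gamma$ and $g$ to act trivially on $W$. So $\gamma=1$, $g=1$ and $k=1$. This proves that the action is faithful and that $G\cap K=1$.

Given two nonzero columns in $M$, choose a row $j$ in which both vanish. By Lemma \ref{simple}, an elementary matrix puts $v$ in row $j$ of either column, and further ones clear the other rows. So $E$ is transitive on $M\setminus\{0\}$, and (1) follows.

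Conjugation by $g\in G$ fixes $\pi^p_d$ and $\sigma^p_{cd}$, and sends $u^p_d(s)$ to $m^p_{d+1,d}\otimes gsg^{-1}$. The map $\psi^n$ stretches this step to distance $2^n$. So for each $r\in R$ we have $\psi^n(grg^{-1})\in R$ once $n$ is large. It follows that $gx_{ij}(r)g^{-1}\in t^{-n}Et^n$, which proves (2).

By Lemma \ref{simple}, $E$ is locally finite. Hence so is the group
$$\bigcup_{n\geq0} t^{-n}\big(M\rtimes(E\rtimes\Sym_f(\Sigma))\big)t^n.$$
It is normal in $K\rtimes G$, and the quotient is the one in (3).
\end{proof}

It remains to establish the following.

\begin{prop}\label{fp}
The group $K$ is finitely presented.
\end{prop}

The proof uses Steinberg groups. For an algebra $B$, the group $\St(B)$ has generators $x_{ij}(r)$, for $r\in B$ and distinct $i,j\in\Sigma$. They are additive in $r$ and satisfy
\begin{align}
[x_{ij}(r),x_{kl}(r')]&=1&&(j\neq k,\ i\neq l),\label{st1}\\
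[x_{ij}(r),x_{jl}(r')]&=x_{il}(rr')&&(i,j,l\text{ distinct}).\label{st2}
\end{align}
The kernel $K_2(B)$ of the map to elementary matrices is central \cite{Milnor}.

Let $\cF v$ be the free $\cF$-module on a letter $v$. The affine group
$$\mathcal S=(\cF v\otimes\F[\Sigma])\rtimes\St(\cF)$$
has the same presentation, with additional generators $x_{i\infty}(fv)$ for the translations. The next lemma is the argument of Krsti\'c and McCool \cite{KM}. An affine version for finitely generated rings appears in \cite{OpenAIBH}.

\begin{lemma}\label{steinberg}
The group $\mathcal S$ has a presentation whose generators are the involutions $x_{i\infty}(v)$ and $x_{ij}(y)$, where $y$ is $1$ or a free generator of $\cF$. The remaining relations are those instances of \eqref{st1} and \eqref{st2} that involve only these generators.
\end{lemma}

\begin{proof}
We work in the presented group. By a word we mean a monomial, which ends in $v$ exactly when the second index is $\infty$. Suppose that involutions $x_{ij}(w)$ have been defined for $|w|\leq n$, and that \eqref{st2} holds for words of total length at most $n$. This is given for $n=1$.

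Each $x_{ij}(w)$ with $2\leq|w|\leq n$ is then an iterated commutator of generators, along a path from $i$ to $j$ through arbitrary fresh indices. By choosing disjoint fresh indices, we see that \eqref{st1} holds for any two of the elements defined so far.

For distinct $i,j,k,l$, let $a=x_{ij}(w_1)$, $b=x_{jk}(w_2)$ and $c=x_{kl}(w_3)$. Suppose that $a'=[a,b]$ is $x_{ik}(w_1w_2)$ and that $c'=[b,c]$ is $x_{jl}(w_2w_3)$. Then $a$ commutes with $c$, and $c'$ commutes with $a'$ and $c$. Therefore $ac'a^{-1}=[a'b,c]=[a',c]c'$. In other words,
\begin{equation}\label{assoc}
[x_{ij}(w_1),x_{jl}(w_2w_3)]=[x_{ik}(w_1w_2),x_{kl}(w_3)].
\end{equation}

Let $|w|=n+1$. By \eqref{assoc}, the commutator $[x_{ij}(w'),x_{jl}(w'')]$ is the same for every $j$ and every splitting $w=w'w''$ into nonempty words. Call it $x_{il}(w)$. The relations \eqref{st1} extend to these new elements as before. In particular $x_{il}(w)$ commutes with the involution $x_{ij}(w')$, so its square is trivial. The cases of \eqref{st2} with one empty word now follow from \eqref{assoc}, with $w_1$ or $w_3$ empty. This completes the induction.

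Finally, extend $x_{ij}$ additively. The relations \eqref{st1} and \eqref{st2} persist, because each commutator in \eqref{st2} commutes with both of the root subgroups involved.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fp}]
By Lemmas \ref{steinberg} and \ref{equivariant}, the group $\mathcal S\rtimes\Gamma$ is finitely presented. The formulas \eqref{phi}, with $J(fv)=\psi(f)v$, define an endomorphism of it. Let $\tilde K$ be the mapping torus of this endomorphism, modulo the relations
$$x_{ij}(\rho)=1\quad(\rho\text{ a short relation}),\qquad x_{i\infty}\big((\pi^p_0-1)v\big)=x_{i\infty}\Big(\big(\textstyle\sum_d\sigma^p_{dd}-1\big)v\Big)=1.$$
These relations form finitely many $\Gamma$-orbits, so $\tilde K$ is finitely presented. It maps onto $K$, and we claim that this map is injective. Every element of the kernel is conjugate to an element of $\mathcal S$ whose translation part vanishes in $M$ and whose linear part vanishes in $E$. We show that both parts are trivial in $\tilde K$.

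Let $\fa$ be the set of $f\in\cF$ such that $x_{ij}(f)=1$ in $\tilde K$. By \eqref{st2}, this is an ideal that does not depend on $i$ and $j$. The element $x_{ij}(f)$ is conjugate to $\prod_lx_{i_lj_l}(\psi(f))$. For a fresh index $k$, the commutator of this product with $x_{j_0k}(1)$ is $x_{i_0k}(\psi(f))$. Hence $f\in\fa$ if and only if $\psi(f)\in\fa$. By Proposition \ref{short}, $\fa$ contains the kernel of $\cF\to R$.

Suppose that $fv=0$ in $W$. Let $F$ be a nonempty finite set containing the sites of $f$. Choose $q\in F$ and put
$$f_0=\Big(\sum_d\sigma^q_{dd}\Big)\prod_{p\in F}\pi^p_0.$$
This element acts as $m_{00}\otimes\ve$, where $0\in D^F$. So $ff_0$ vanishes in $R$, and $ff_0\in\fa$. The elements $f'$ such that $x_{i\infty}(f'v)=1$ for all $i$ form a left ideal, which contains $f_0-1$. Thus
$$x_{i\infty}(fv)=x_{i\infty}(ff_0v)=[x_{ij}(ff_0),x_{j\infty}(v)]=1.$$
This disposes of the translation part.

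The map $\St(\cF)\to\tilde K$ factors through $\St(R)$, so the linear part is the image of some $h\in K_2(R)$. By Lemma \ref{simple}, $h$ comes from $K_2(B)$ for a finite subalgebra $B$. The semisimple quotient of $B$ has trivial $K_2$, since finite fields do \cite{Milnor}. By a theorem of Weibel, the relative $K$-groups of a nilpotent ideal in an $\F$-algebra are $2$-primary torsion groups (see \cite{GH}). So the order of $h$ is a power of two.

Each of the twelve maps $i\mapsto i_l$ induces the identity on $K_2(R)$. Indeed, on finitely many indices it is realized by conjugation in $\St(R)$, and $K_2(R)$ is central. So $\varphi(h)=\psi_*(h)^{12}$, and
$$\varphi^n(h)=\psi^n_*(h)^{12^n}=1$$
for large $n$. As $h$ is conjugate to $\varphi^n(h)$ in $\tilde K$, it is trivial there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The stabilizer $K_0$ is a quotient of $K$, and so is finitely generated. By Propositions \ref{action} and \ref{fp}, the action of $K$ on $X=M_\infty$ is of type (A). Put
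$$N=K^\sharp,\qquad H=(K\rtimes G)^\sharp.$$
The subgroups $T\leq T_0$ are the same for these two groups. So \eqref{sharpquotient} shows that $H=N\rtimes G$. Together with Proposition \ref{action}(3), it also gives (2), since an extension of locally finite groups is locally finite. Parts (1), (3), (4) and (5) follow from Proposition \ref{sharp}. If $G$ is finitely presented then so is $N\rtimes G$, and it is isolated by (5).
\end{proof}

\begin{proof}[Proof of the Corollaries]
Each class in Corollary \ref{cor1} contains the locally finite and the abelian groups, and is closed under extensions. So Theorem \ref{main} gives (1)$\Rightarrow$(3). Clearly (3)$\Rightarrow$(2), and (2)$\Rightarrow$(1) because isolated groups have solvable word problem.

The group in \cite{LodhaMoore} is finitely presented, nonamenable, and has no nonabelian free subgroups. It is generated by piecewise projective maps with rational coefficients and breakpoints, so its word problem is solvable. The associated group $H$ proves Corollary \ref{cor2}, since $T$ is a nontrivial amenable normal subgroup.

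In Theorem \ref{main}, the centralizer of $N$ in $H$ is trivial and $G\cap N=1$. So $G$ embeds in $\textup{Out}(N)$. Conversely, if $N$ is isolated, one can decide whether a word in finitely many automorphisms is trivial by applying it to the generators of $N$. This proves Corollary \ref{cor3}.
\end{proof}

\end{document}
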